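\documentclass[a4paper,10pt]{article}

\usepackage{amsmath}
\usepackage{amsfonts}
\usepackage{amssymb}

\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\OK}{\mathcal{O}}
\newcommand{\NN}{\mathcal{N}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\qed}{\hfill$\blacksquare$\par\medskip}

\newtheorem{tm}{Theorem}[section]
\newtheorem{lemma}[tm]{Lemma}
\newtheorem{pp}[tm]{Proposition}
\newtheorem{cor}[tm]{Corollary}

\title{The equations $x^5+y^5=2z^p$ or $3z^p$ through a count of newforms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We give a short proof of two theorems of Dieulefait and Freitas on the equation $x^5+y^5=dz^p$, with $d$ a suitable multiple of $2$ or $3$. It applies to every prime $p>13$ with $p\equiv1$ mod $4$ and needs no computer and no tables. We attach to a solution a $\Q$-curve leading to level $320$, and we find all twenty relevant newforms by hand.
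\end{abstract}

\section{Introduction}

The modular approach to the equation
\begin{equation}
x^5+y^5=dz^p
\label{main}
\end{equation}
goes back to Billerey \cite{bil} and Billerey-Dieulefait \cite{BD}, whose Frey curves over $\Q$ left $d=2$ and $d=3$ open. Dieulefait-Freitas \cite{DF} reached these values with a $\Q$-curve over $\Q(\sqrt5)$. They solve an embedding problem, run Tate's algorithm over a quartic field, and compute by machine the newforms of levels $100$, $400$, $800$ and $1600$. The simplest later treatment we know is that of Billerey-Chen-Dieulefait-Freitas \cite{BCDF}, which also settles $d=3$ for all exponents. It works directly over $\Q(\sqrt5)$, and relies on a machine computation of the Hilbert newforms of level $2^6$ followed by a sieve.

A solution $(a,b,z)$ of (\ref{main}) is \textit{primitive} if $\gcd(a,b)=1$. A primitive solution is \textit{trivial} if $|ab|\le1$, which forces $|z|\le1$. Fix an integer $\gamma$ with no prime factor congruent to $1$ mod $5$. Our aim is to prove the following.

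\begin{tm}
If $p>13$ is a prime and $p\equiv1$ mod $4$, then every primitive solution of $x^5+y^5=2\gamma z^p$ is trivial.
\label{tm1}
\end{tm}

\begin{tm}
If $p>13$ is a prime and $p\equiv1$ mod $4$, then every primitive solution of $x^5+y^5=3\gamma z^p$ is trivial.
\label{tm2}
\end{tm}

These contain the two theorems of \cite{DF}, which also assume $p\equiv\pm1$ mod $5$ and $p>73$, respectively. We do not treat the further exponents obtained with additional Frey curves in the journal version \cite{DF2} and in \cite{BCDF}.

Up to twist and conjugation, our curves are those of \cite{DF} and \cite{DF2}. Of the two curves available for a given solution we take the one with \emph{bad} reduction at $\sqrt5$, because after descent to $\Q$ its level is divisible by $5$ only once. A crude bound at $2$ then shows that the level divides $320$. The dimension formula says that there are twenty newforms to consider, and we exhibit twenty: four theta series, four forms obtained from a product of forms of weight one, and twelve coming from three members of our own family of curves. Both theorems follow at once by comparing traces. Thus we need neither Tate's algorithm, nor an embedding problem, nor Hilbert modular forms, nor an algorithm for computing newforms.

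Two deep results are used, both of which are also used in \cite{DF}: Serre's conjecture and Ellenberg's theorem on split Cartan images (theorems \ref{serre} and \ref{ell} below). The factorization in section \ref{aux} is that of \cite{bil}, and forms with complex multiplication are discarded as in \cite{DF}. The idea of descending to $\Q$ with a Hecke character is taken from Pacetti-Villagra Torcomian \cite{PV}. Our use of traces at additive primes is a relative of the image of inertia argument described in \cite{BCDF}.

\section{An auxiliary diophantine equation}
\label{aux}

Throughout, $p>13$ is a prime. In this section $(a,b,z)$ is a non-trivial primitive solution of (\ref{main}) with $d=2\gamma$ or $3\gamma$. We have $a^5+b^5=(a+b)\phi$, where $\phi=a^4-a^3b+a^2b^2-ab^3+b^4$ satisfies
\begin{equation}
4\phi=5(a^2+b^2)^2-(a+b)^4=(3a^2-4ab+3b^2)^2-5(a-b)^4.
\label{ident}
\end{equation}

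\begin{lemma}
There is an integer $c>1$, prime to $30$, such that $\phi=5c^p$ if $5\mid a+b$ and $\phi=c^p$ otherwise.
\end{lemma}
\textbf{Proof:} Let $l\ne5$ be a prime factor of $\phi$. Then $l\nmid ab$, and $l\nmid a+b$ because $\phi\equiv5a^4$ mod $a+b$. So $-a/b$ has order $5$ modulo $l$, whence $l\equiv1$ mod $5$ and $l\nmid d$. The exponent of $l$ in $\phi$ is therefore a multiple of $p$. By (\ref{ident}), $5\mid\phi$ exactly when $5\mid a+b$, and then $25\nmid\phi$. Finally $2\phi=a^4+b^4+(a^2+b^2)(a-b)^2\ge17$, so $c>1$.\qed

Call a pair $(s,t)$, with $s\in5\Z\cup\sqrt5\,\Z$ and $t\in\Z$, \textit{admissible} if
\begin{equation}
5t^2-s^4=20c^p\quad\mbox{for an integer $c$ prime to $30t$.}
\label{adm}
\end{equation}
This implies that $5\nmid t$ and $s^2\equiv t$ mod $2$.

\begin{cor}
There is an admissible pair with $c>1$ and $t\equiv\pm2$ mod $5$, such that $2\mid t$ if $2\mid d$, and $3\nmid t$ if $3\mid d$.
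\label{pair}
\end{cor}
\textbf{Proof:} Put
$$(s,t)=\left\{\begin{array}{ll}
(a+b,\ a^2+b^2)&\mbox{ if }5\mid a+b,\\[2pt]
(\sqrt5(a-b),\ 3a^2-4ab+3b^2)&\mbox{ if }5\nmid a+b.
\end{array}\right.$$
The equation in (\ref{adm}) follows from (\ref{ident}). Modulo a prime factor of $c$ and $t$ we would have $s^4\equiv0$, hence $t\equiv2a^2$, hence $a\equiv b\equiv0$. So the pair is admissible. Modulo $5$ we have $t\equiv2a^2$ in the first case and $t\equiv3(a+b)^2$ in the second, so $t\equiv\pm2$. If $l\in\{2,3\}$ divides $d$, then $a+b\equiv a^5+b^5\equiv0$ mod $l$, so $t\equiv2a^2$ or $10a^2$ mod $l$ with $l\nmid a$.\qed

\section{The $\Q$-curve}

Let $K=\Q(\sqrt5)$, with ring of integers $\OK$ and conjugation $x\mapsto\bar x$, and fix $\sigma\in G_\Q\setminus G_K$. Let $\chi_D$ be the character of $\Q(\sqrt D)$, let $\nu$ be the Dirichlet character mod $5$ with $\nu(2)=i$, and put $\epsilon=\chi_{-1}\nu$. We fix a prime of $\bar\Q$ above $p$, and use it to reduce characters and modular forms. The mod $p$ cyclotomic character is written $\omega$.

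For any admissible pair $(s,t)$ define
$$E:\ y^2=x^3+2sx^2+Ax,\qquad A=\frac{s^2+t\sqrt5}{2}\in\OK.$$
Then
$$A+\bar A=s^2,\qquad A\bar A=-5c^p,\qquad\Delta=2^6A^2\bar A,\qquad c_4=2^4(A+4\bar A).$$
Since $A-\bar A=t\sqrt5$, a prime dividing $c$ divides just one of $A$ and $\bar A$. At such a prime $E$ has multiplicative reduction, and the valuation of $\Delta$ is a multiple of $p$. Outside $10c$ the reduction is good.

Let $\delta=-2$ if $s\in\Z$ and $\delta=2$ otherwise, so that $\delta s=-2\bar s$. The curve $E$ is a $\Q$-curve, by means of the $2$-isogeny
$$\mu:{}^\sigma E\rightarrow E,\qquad(x,y)\mapsto\left(\frac{y^2}{\delta x^2},\ \frac{y(x^2-\bar A)}{\delta\sqrt\delta\,x^2}\right).$$
We have ${}^h\mu=\chi_\delta(h)\mu$ for $h\in G_K$. Also $\mu$ multiplies $dx/y$ by $\sqrt\delta$, so $\mu\circ{}^\sigma\mu=\pm2$. Write $\rho_E$ for the action of $G_K$ on $E[p]$, and define $M(P)=\mu(\sigma P)$ for $P\in E[p]$. The two relations become
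\begin{equation}
M\rho_E(h)M^{-1}=\chi_\delta(h)\,\rho_E(\sigma h\sigma^{-1}),\qquad M^2=\pm2\,\rho_E(\sigma^2).
\label{rel}
\end{equation}
Hence $\rho_E$ and $M$ define an action $\mathbb P\rho_E$ of $G_\Q$ on the lines of $E[p]$. To lift it to a linear representation we use the following character, which is constructed in section \ref{finding}.

\begin{pp}
There is a character $\psi$ of $G_K$, of finite conductor dividing $8\sqrt5$ and of order $4$ on inertia at $\sqrt5$, such that $\psi(\sigma h\sigma^{-1})=\chi_\delta(h)\psi(h)$ for all $h\in G_K$.
\label{psi}
\end{pp}

\subsection{The traces of $E$}

The primes $2$, $3$, $\sqrt5$ and $4-\sqrt5$ of $K$ have norms $n_2=4$, $n_3=9$, $n_5=5$ and $n_{11}=11$. Choose once and for all Frobenius elements $F_2,F_3,F_5,F_{11}\in G_K$ in decomposition groups at these primes. As $K(\zeta_5)/K$ is totally ramified at $\sqrt5$, we may and do require $F_5$ to fix $\zeta_5$. For a two-dimensional representation $\rho$ of $G_K$ or $G_\Q$ over $\bar\F_p$ put
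$$\tau_l(\rho)=n_l\,\frac{(\tr\rho(F_l))^2}{\det\rho(F_l)}.$$
These numbers do not change when $\rho$ is twisted, and $\tau_l(\rho_E)=(\tr\rho_E(F_l))^2$. The only values we shall meet are $0,4,16,36$, which are \emph{distinct modulo $p$}.

\begin{lemma}
For every admissible pair, the numbers $\tau_l=\tau_l(\rho_E)$ are as follows.
\begin{itemize}
\item[(a)] $\tau_2=4$ if $t$ is odd, and $\tau_2\in\{0,16\}$ if $t$ is even.
\item[(b)] $\tau_3=4$ if $3\mid t$, $\tau_3=36$ if $3\mid s$, and $\tau_3=16$ otherwise.
\item[(c)] $\tau_5=4$ if $t\equiv\pm1$ mod $5$, and $\tau_5=16$ if $t\equiv\pm2$ mod $5$.
\end{itemize}
Moreover, inertia at $\sqrt5$ acts on $E[p]\otimes\bar\F_p$ by the sum of its two characters of order $4$.
\label{traces}
\end{lemma}
\textbf{Proof:} (a) The $j$-invariant has valuation $6$ at $2$, so $E$ acquires good supersingular reduction over $K_2^{\rm nr}(E[3])$ (see \cite[\S2]{ST}). This field is unramified over the subfield fixed by $F_2$, so the reduction is already good over that subfield. Thus $F_2$ acts on torsion of odd order as the Frobenius endomorphism $\pi$ of a supersingular curve over $\F_4$. Both $\pi$ and $2$ are purely inseparable of degree $4$, so $\pi=2\kappa$ with $\kappa$ an automorphism. It follows that $\tau_2=4(\tr\kappa)^2$ is $4$ if $3$ divides the order of $\kappa$, and is $0$ or $16$ otherwise.

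Automorphisms act faithfully on $3$-torsion, so the first case occurs exactly when $3$ divides the order of $F_2$ on $E[3]$. This means that $F_2$ moves the cube roots of $\Delta$, because these are permuted through the quotient $S_3$ of ${\rm GL}_2(\F_3)$ (see \cite[\S5.3]{S72}) and $\zeta_3\in K_2$. Modulo $2$ we have $\Delta/4^3=A^2\bar A\equiv A^4\equiv A$, and the only cube in $\F_4^*$ is $1$. So the condition is $A\not\equiv1$ mod $2$. Equivalently $A+\bar A=s^2$ is odd, that is, $t$ is odd.

(b) The trace $T=10-\#E(\F_9)$ is even and $|T|\le6$. The Hasse invariant is $2s$, so $3\mid T$ exactly when $3\mid s$. Since $A\bar A\equiv s^4+t^2$ mod $3$ and $3$ does not divide both $s$ and $t$, the elements $A,\bar A$ are squares in $\F_9$ if $3\mid st$, and non-squares otherwise. In the first case all of $E[2]$ is rational over $\F_9$, so $T\equiv2$ mod $4$. In the second case $(0,0)$ is the only rational point of order $2$, and it is not a double because its halves have $x^2=A$. Then $T\equiv0$ mod $4$. These conditions determine $T^2$.

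(c) Work at $\sqrt5$, where $A$ is a uniformizer, and let $\alpha^4=A$. In the coordinates $(x/\alpha^2,y/\alpha^3)$ the curve reduces to $y^2=x^3+x$. This has four points over $\F_5$, so its Frobenius is $\pi=1\pm2i$ in its endomorphism ring $\Z[i]$. An element $h$ of the decomposition group acts on $E[p]$ by its action on the residue field, followed by the automorphism $(x,y)\mapsto(\zeta^2x,\zeta^3y)$ with $\zeta=h(\alpha)/\alpha$. This proves the assertion about inertia. It also shows that $F_5$ acts as $\pm\pi$, of trace $\pm2$, if it fixes $\sqrt A$, and as $\pm i\pi$, of trace $\pm4$, otherwise. Now $F_5$ fixes $\zeta_5-\zeta_5^{-1}$, whose square is $B=-(5+\sqrt5)/2$, and $A/B\equiv-t$ mod $\sqrt5$. So $F_5$ fixes $\sqrt A$ exactly when $t\equiv\pm1$ mod $5$.\qed

\section{Modularity of $E$}

For a newform $f=\sum a_n(f)q^n$, let $\rho_f$ be its semisimple mod $p$ representation. We use Serre's conjecture \cite{S87} in the following form.

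\begin{tm}[Khare-Wintenberger, Kisin \cite{KW,Ki}]
Let $\rho:G_\Q\to{\rm GL}_2(\bar\F_p)$ be continuous, odd and irreducible, with Serre weight $2$, conductor $N$ and determinant $\epsilon\omega$. Then $\rho\cong\rho_f$ for a newform $f$ of weight $2$, character $\epsilon$ and level dividing $N$.
\label{serre}
\end{tm}

Let $\NN$ be the set of newforms of weight $2$, character $\epsilon$ and level dividing $320$.

\begin{pp}
For every admissible pair there is $f\in\NN$ such that $\rho_f$ is irreducible, has projectivization $\mathbb P\rho_E$, and restricts on $G_K$ to a twist of $\rho_E$ by a character unramified at $p$. If $\rho_f$ is reducible on a decomposition group at $p$, then its two characters on the inertia group $I_p$ are $1$ and $\omega$.
\label{modular}
\end{pp}
\textbf{Proof:} By (\ref{rel}) and proposition \ref{psi}, we can extend $\rho_E\otimes\psi$ to a representation $\rho$ of $G_\Q$ over $\bar\F_p$ by setting $\rho(\sigma)=\lambda M$, where $\pm2\lambda^2=\psi(\sigma^2)$. We check the hypotheses of theorem \ref{serre}.

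\medskip\noindent\textit{Away from $10$.} Here $K$ and $\psi$ are unramified, $E$ is semistable, and $p$ divides the valuations of $\Delta$. So $\rho$ is unramified outside $10p$ and has weight $2$ (see \cite[\S\S2.8, 2.9, 4.1]{S87}). Its characters on $I_p$ are either $1,\omega$ or the fundamental characters of level $2$. The latter do not extend to the decomposition group, which gives the last assertion.

\medskip\noindent\textit{At $5$.} By lemma \ref{traces} and the choice of $\psi$, the inertia group of $K$ acts on $\rho$ by the trivial character plus a character of order $2$. It has index $2$ in $I_5$, so $\rho(I_5)$ has order dividing $4$, and $\rho|_{I_5}=\nu^j\oplus\nu^k$ with $j-k$ odd. After twisting $\rho$ by a power of $\nu$ we have $\rho|_{I_5}=1\oplus\nu$. The conductor exponent is then $1$.

\medskip\noindent\textit{At $2$.} The upper ramification groups $I^v$ are the same for $K$ and $\Q$, and the conductor exponent of a representation $V$ is $\int_{-1}^\infty\operatorname{codim}V^{I^v}\,dv$. For $\rho_E$ it is at most $6$, the valuation of $\Delta$, by Ogg's formula \cite[IV.11]{sil}. Let $v>2$. The group $\rho_E(I^v)$ is a $2$-subgroup of ${\rm SL}_2(\F_p)$. If it were non-trivial it would fix no non-zero vector, and the exponent would be at least $2(v+1)>6$. So $\rho_E$ is trivial on $I^v$. The same holds for $\psi$, whose conductor exponent is at most $3$, and hence for $\rho$. The conductor of $\rho$ therefore divides $2^6\cdot5=320$.

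\medskip\noindent\textit{The determinant.} The character $\omega^{-1}\det\rho$ restricts to $\psi^2$ on $G_K$. So it is unramified outside $10$, and it is even because $K$ is real. Its $5$-part is the odd character $\nu$. Its $2$-part has conductor dividing $4$, since squares of elements of $1+4\OK$ lie in $1+8\OK$. Hence it equals $\epsilon$, and $\rho$ is odd.

\medskip\noindent\textit{Irreducibility.} If $\rho$ were reducible, one of its two characters would be unramified at $p$, and so by the above would be a Dirichlet character mod $40$. The image of $F_5$ in $(\Z/40\Z)^*$ is $21$, which has order $2$, and $\det\rho(F_5)=5\epsilon(21)=5$. The eigenvalues of $\rho(F_5)$ would then be $1,5$ or $-1,-5$. This gives $\tau_5=36$, contradicting lemma \ref{traces}.\qed

\section{Eliminating Newforms}

\subsection{The twenty newforms}

For $r\ge3$ the formula of Cohen-Oesterl\'e \cite{CO} reads
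$$D_r:=\dim S_2(5\cdot2^r,\epsilon)=3\cdot2^{r-2}-\sum_{j=0}^r\varphi\big(2^{\min(j,r-j)}\big),$$
where $\varphi$ is Euler's function. So $D_3,D_4,D_5,D_6$ are $2,6,16,36$. A newform of level $5\cdot2^j$ with $j\le r$ contributes $r-j+1$ to $D_r$, so $D_r-D_{r-1}$ counts the newforms of level dividing $5\cdot2^r$. Thus $\NN$ \emph{has twenty elements, four of which have level dividing $80$}.

Twisting by a quadratic character $\chi$ of conductor $m$ sends $S_2(N,\epsilon)$ into $S_2(\operatorname{lcm}(N,m^2,20m),\epsilon)$ (see \cite[Proposition 3.64]{shi}). Write $f\otimes\chi$ for the newform attached to the twist of $f$. Then the four characters mod $8$ act on $\NN$, and $\chi_{-1}$ permutes the forms of level dividing $80$.

We abbreviate $\tau_l(\rho_f)$ to $\tau_l(f)$. Since $F_3$ acts as the square of a Frobenius element of $G_\Q$,
\begin{equation}
\tau_3(f)=\big(a_3(f)^2/\epsilon(3)-6\big)^2.
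\label{tau3}
\end{equation}
We now construct three subsets of $\NN$.

\medskip\noindent\textbf{S1: four theta series.} Let $\xi$ be a primitive character of $(\Z[i]/\mathfrak m)^*$ with $\xi(i)=-i$, extended by zero. By Hecke's theorem \cite[Theorem 4.8.2]{miy}, the series $\frac14\sum_{\alpha\in\Z[i]}\xi(\alpha)\alpha\,q^{|\alpha|^2}$ is a newform of weight $2$, level $4\operatorname{Nm}(\mathfrak m)$ and character $\chi_{-1}\xi|_\Z$. Its Galois representation is induced from $\Q(i)$, and $a_n=0$ for $n\equiv3$ mod $4$. Take
$$\begin{array}{ll}
\xi_1(m+ni)=\nu(m-2n),&\quad\mathfrak m=(2+i),\\[2pt]
\xi_2(m+ni)=(-1)^n\nu(m+2n),&\quad\mathfrak m=(4-2i).
\end{array}$$
We get $\theta_1,\theta_2\in\NN$, of levels $20$ and $80$, with $a_5=-2+i$ and $a_5=2+i$. Twisting by $\chi_2$ changes the sign of $a_5$ and gives two more forms. These four have $\tau_3=36$.

\medskip\noindent\textbf{S2: four twists of a form $g$.} The eta product
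$$q\prod_{n\ge1}(1-q^{4n})(1-q^{20n})=q-q^5-q^9+q^{25}+O(q^{29})$$
lies in $S_1(80,\chi_{-1}\nu^2)$ (see \cite[\S1.4]{ono}). There is an Eisenstein series $\sum_{n\ge0}e_nq^n$ in $M_1(5,\nu^{-1})$ with $e_n=\sum_{m\mid n}\nu^{-1}(m)$ for $n\ge1$ (see \cite[Theorem 4.7.1]{miy}). Multiplying the eta product by $\sum e_nq^{2n}$ we obtain $H=\sum b_nq^n\in S_2(80,\epsilon)$, with
$$b_3=e_1=1,\qquad b_7=e_3-e_1=i,$$
$$b_{27}=e_{13}-e_{11}-e_9+e_1=(1+i)-2-i+1=0.$$
On odd indices, $H$ agrees with a linear combination of the four newforms of level dividing $80$. One of these, say $g$, must have $a_3(g)\ne0$. The four are then $\theta_1$, $\theta_2$, $g$ and $g\otimes\chi_{-1}$. At indices $n\equiv3$ mod $4$ the first two have zero coefficients and the last two have opposite coefficients, so $a_n(g)=a_3(g)b_n$ for these $n$. In particular $a_3(g)a_7(g)\ne0$, so the four twists of $g$ are distinct. Also
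$$0=a_{27}(g)=a_3(g)\big(a_3(g)^2-6\epsilon(3)\big),$$
so they have $\tau_3=0$ by (\ref{tau3}).

\medskip\noindent\textbf{S3: twelve forms attached to curves.} The pairs
$$(\sqrt5,1),\qquad(5,11),\qquad(\sqrt5,3)$$
are admissible, with $c=-1,-1,1$. Let $f_1,f_2,f_3\in\NN$ be given by proposition \ref{modular}. Lemma \ref{traces} gives their values of $\tau_2,\tau_3,\tau_5$, which are listed in table \ref{forms}. A non-trivial character $\chi$ mod $8$ has $\chi(3)=-1$ or $\chi(5)=-1$, so $f_j\otimes\chi=f_j$ would imply $\tau_3(f_j)=36$ or $\tau_5(f_j)=0$. Neither holds, so each $f_j$ has four distinct twists.

To tell $f_1$ from $f_2$, reduce their curves modulo $4-\sqrt5$. Over $\F_{11}$ we find
$$y^2=x^3+8x^2-x\qquad\mbox{and}\qquad y^2=x^3+10x^2+7x.$$
Both cubics vanish only at $0$. The first is a non-zero square exactly at $x=2,4,5,6,8,9$, and the second exactly at $x=5,8$. The traces are therefore $-2$ and $6$.

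\begin{table}[ht]
\begin{center}
\begin{tabular}{|c|c|c||c|c|c|c|}
\hline
Set & Twists of & Number & $\tau_2$ & $\tau_3$ & $\tau_5$ & $\tau_{11}$\\ \hline\hline
S1 & $\theta_1,\theta_2$ & 4 & & 36 & & \\ \hline
S2 & $g$ & 4 & & 0 & & \\ \hline
S3 & $f_1$ & 4 & 4 & 16 & 4 & 4\\ \hline
S3 & $f_2$ & 4 & 4 & 16 & 4 & 36\\ \hline
S3 & $f_3$ & 4 & 4 & 4 & 16 & \\ \hline
\end{tabular}
\caption{The forms in $\NN$. Blank entries are not needed.}
\label{forms}
\end{center}
\end{table}

Any two rows of the table differ in $\tau_3$ or in $\tau_{11}$. We have found twenty distinct elements of $\NN$, which proves:

\begin{pp}
Every form in $\NN$ appears in table \ref{forms}.
\label{all}
\end{pp}

\subsection{The cases $d=2\gamma$ and $d=3\gamma$}

For the set S1 we need the following result, which is Proposition 3.4 of \cite{ell} (see also \cite{LF}).

\begin{tm}[Ellenberg]
Let $E$ be a $\Q$-curve without complex multiplication over a quadratic field, of squarefree degree prime to $p$, where $p>13$. Suppose that $\mathbb P\rho_E(G_\Q)$ lies in the normalizer of a split Cartan subgroup, that is, preserves an unordered pair of distinct $\F_p$-lines of $E[p]$. Then $E$ has potentially good reduction at every prime not dividing $6$.
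\label{ell}
\end{tm}

\noindent\textbf{Proof of theorems \ref{tm1} and \ref{tm2}:} Let $p\equiv1$ mod $4$ and suppose that a non-trivial primitive solution exists. Take the pair $(s,t)$ of corollary \ref{pair}, its curve $E$, and the form $f\in\NN$ of proposition \ref{modular}. As $c>1$, the curve has multiplicative reduction at a prime not dividing $30$. In particular it has no complex multiplication, and it is a $\Q$-curve of degree $2$.

Suppose that $f$ is in S1. Then $G_\Q$ permutes two lines of $E[p]\otimes\bar\F_p$, each of which is stable under $G_{\Q(i)}$. Since $p$ splits in $\Q(i)$, each is stable under a decomposition group at $p$. By proposition \ref{modular} they are the eigenlines of $\rho_E(I_p)$ for the characters $1$ and $\omega$. These characters are distinct and take values in $\F_p$, so both lines are defined over $\F_p$. This contradicts theorem \ref{ell}.

By lemma \ref{traces} we have $\tau_3(f)\ne0$, and $\tau_5(f)=16$ because $t\equiv\pm2$ mod $5$. By proposition \ref{all}, the only possibility left is that $f$ is a twist of $f_3$. Hence $\tau_2(f)=\tau_3(f)=4$, and lemma \ref{traces} shows that $t$ is odd and divisible by $3$. But corollary \ref{pair} says that $t$ is even when $d=2\gamma$, and prime to $3$ when $d=3\gamma$.\qed

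\section{Finding $\psi$}
\label{finding}

It remains to prove proposition \ref{psi}. The field $K$ has class number one, and its fundamental unit $u=(1+\sqrt5)/2$ has norm $-1$. Sending an ideal to a totally positive generator therefore identifies the narrow ray class group modulo $8\sqrt5$ with
$$\big((\OK/8)^*\times\F_5^*\big)/\langle u^2\rangle.$$
On this group, conjugation by $\sigma$ is $x\mapsto\bar x$, and the restriction of $\chi_\delta$ to $G_K$ is $x\mapsto\chi_\delta(x\bar x)$.

The endomorphism $x\mapsto\bar x/x$ of $(\OK/8)^*$ has kernel $(\Z/8\Z)^*$, on which $\chi_\delta(x\bar x)=1$. So the rule
$$\psi_2(\bar x/x)=\chi_\delta(x\bar x)$$
defines a character of its image, which we extend in any way to $(\OK/8)^*$. Taking $x=u\sqrt5$ gives $\psi_2(u^{-2})=\chi_\delta(5)=-1$. Also $u^2\equiv-1$ mod $\sqrt5$, so $\nu(u^2)=-1$. Hence
$$\psi(x)=\psi_2(x\bmod8)\,\nu(x\bmod\sqrt5)$$
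is trivial on $u^2$ and defines a character of $G_K$. Its component at $\sqrt5$ has order $4$. Since $\bar x\equiv x$ mod $\sqrt5$, it satisfies $\psi(\bar x)=\chi_\delta(x\bar x)\psi(x)$, as required.\qed

\end{document}
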